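\documentclass[11pt]{article}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Quantitative regularity for the MHD equations\\ via a single Carleman inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lai and Zhang that a classical solution of the three-dimensional MHD equations with $L^\infty_tL^3_x$ norm at most $A$ obeys pointwise bounds which are triple exponential in $A$. The proof gives double exponential bounds, and hence a double logarithmic blow-up criterion. A comparison lemma derived from Duhamel's formula supplies a time interval and a half-space on which the solution is regular. One explicit Carleman inequality, applied once on their union, gives a lower bound at the final time, and Fubini's theorem sums this bound over scales. No Littlewood--Paley theory, $\varepsilon$-regularity theorem or iteration of Carleman estimates is used.

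\medskip
\emph{Key words}: MHD equations; Quantitative regularity; Critical norm; Carleman inequality; Blow-up rate.

\medskip
\emph{2020 Mathematics Subject Classification}: 35B44, 35B65, 35Q35, 76W05.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper concerns explicit regularity estimates, in terms of the critical $L^3$ norm, for the incompressible magnetohydrodynamic (MHD) equations in $\R^3$:
\begin{equation}\label{mhd}
\begin{cases}
\partial_tv-\Delta v+(v\cdot\nabla)v+\nabla\Pi=(H\cdot\nabla)H,\\
\partial_tH-\Delta H+(v\cdot\nabla)H-(H\cdot\nabla)v=0,\\
\dv v=\dv H=0.
\end{cases}
\end{equation}
The system describes a viscous conducting fluid with velocity $v$, magnetic field $H$ and total pressure $\Pi$. We write
\[
u=(v,H),\qquad \omega=\nabla\times v,\qquad J=\nabla\times H.
\]
The rescaling $u\mapsto ru(r^2t,rx)$ preserves both the system and the $L^\infty_tL^3_x$ norm. For $H=0$ one obtains the Navier--Stokes equations, where the methods of the subject originate, so we begin with that case.

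\subsection{Earlier work on the 3D Navier--Stokes equations}

Leray \cite{Leray} found lower bounds for the $L^p$ norms, $p>3$, of a solution approaching a singularity. Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS} settled the endpoint: a solution bounded in $L^3$ stays regular. Their argument combines compactness with backward uniqueness and gives no explicit bound. Tao \cite{Tao} proved the first such bound, of size $\exp\exp\exp(A^{O(1)})$, where $A$ is the $L^\infty_tL^3_x$ norm. His proof has four parts:
\begin{enumerate}
\item a concentration in frequency is traced backward in time to all larger scales;
\item at each scale, an epoch of regularity and an annulus of regularity are found;
\item three applications of two Carleman inequalities move the concentration into the annulus and forward to the final time;
\item the resulting $L^3$ masses are added over disjoint annuli.
\end{enumerate}
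Barker and Prange \cite{BP} carried out this scheme in physical space, using the local smoothing theory of Jia and \v{S}ver\'ak \cite{JS} and the $\varepsilon$-regularity theory of \cite{CKN}. Palasek \cite{Palasek} removed one exponential under axial symmetry or a weighted critical bound.

Recently Liu and Meng \cite{LM} obtained the bound $\exp\exp(CA^{805})$ with no additional assumption. They use $\varepsilon$-regularity and a stopping rule along a fixed direction to locate a regular slab. A Gaussian Carleman estimate moves vorticity into the slab, a further weighted estimate is iterated on narrower and narrower slabs, and the masses of disjoint slabs are added.

\subsection{Statement of the main results}

For the local theory of \eqref{mhd} see \cite{ST}, and for criteria of Prodi--Serrin type see \cite{Wu,HX}. The qualitative $L^\infty_tL^3_x$ criterion is due to Mahalov, Nicolaenko and Shilkin \cite{MNS}. Lai and Zhang \cite{LZ} made it quantitative by adapting the four parts of Tao's proof to \eqref{mhd}. Our aim is a simpler proof of their theorem.

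By a \emph{classical solution} on a compact time interval we mean a smooth solution such that $u\in L^\infty_tL^3_x$ and $u$ and all its derivatives are bounded. These bounds are used only qualitatively. The class contains the classical solutions in the sense of \cite{Tao}, all of whose derivatives lie in $L^\infty_tL^2_x$, but finite energy is not required. Throughout, $C_0$ is a sufficiently large absolute constant.

\begin{thm}\label{thm1}
Let $(v,H)$ be a classical solution of \eqref{mhd} on $[0,T]\times\R^3$ with
\begin{equation}\label{L3}
\|(v,H)\|_{L^\infty_tL^3_x}\le A,
\end{equation}
where $A\ge C_0$. Then for all $j\ge0$, $0<t\le T$ and $x\in\R^3$,
\begin{equation}\label{main}
|\nabla^j(v,H)(t,x)|\le C_j\left(\frac{\exp\exp(A^{C_0})}{\sqrt t}\right)^{j+1}.
\end{equation}
In particular, if the solution is classical and satisfies \eqref{L3} on $[-1,1]\times\R^3$, then
\begin{equation}\label{LZbound}
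|\nabla^j(v,H)(t,x)|+|\nabla^j(\omega,J)(t,x)|\le\exp\exp\exp(A^{C_0^8})
\end{equation}
for $j=0,1$, $\frac78\le t\le1$ and $x\in\R^3$.
\end{thm}

Estimate \eqref{LZbound} is \cite[Theorem 1.1]{LZ}. The next result is \cite[Theorem 1.2]{LZ} with one logarithm fewer.

\begin{thm}\label{thm2}
Let $(v,H)$ be a classical solution of \eqref{mhd} on every compact subinterval of $[0,T_*)$, $T_*<\infty$. Suppose that it blows up at $T_*$, that is, it is unbounded on $[0,T_*)\times\R^3$. Then, with $c=1/(2C_0)$,
\[
\limsup_{t\to T_*^-}\frac{\|(v,H)(t)\|_{L^3(\R^3)}}{\big(\log\log\frac1{T_*-t}\big)^c}=+\infty.
\]
\end{thm}

\begin{remark}
For $H=0$ the double exponential bound is due to Liu and Meng \cite{LM}. Their exponent is better than ours, which we have not tried to optimize, and they also locate the final mass in prescribed slabs, which we do not. To our knowledge, \eqref{main} is new for $H\ne0$.
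\end{remark}

\subsection{Ingredients of the proof}

We keep Tao's plan of proving a lower bound at the final time for each scale and then summing. Working along one fixed direction, with a flat regular region in place of an annulus, is the key geometric idea of \cite{LM}. The simplification comes from the following three points.

\medskip
\noindent\textbf{1) One comparison lemma gives all regions of regularity.}
Lemma \ref{lem.comp} says that $(\psi-\mu)|u|\le1$ for a large class of barriers $\psi(t,x)$, where $\mu(t)$ is a constant multiple of $\int_{t_0}^t\|u\|_4^4$. Its proof is Duhamel's formula at a first point of equality. One barrier gives an epoch of regularity. Another shows that if $u$ is small on a half-space, then it stays small on a slightly smaller one. At a time in the epoch we take the rightmost point where $|u|$ reaches a small threshold. This point is a concentration, and it has a regular half-space nearby. No chain of concentrations and no search for an annulus or a slab is needed.

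The lemma is inspired by the shrinking domains of \cite{Tao13}, which rest on the bounded total speed property (see also \cite{FGT}). Its proof is related to point selection arguments such as the doubling lemma of \cite{PQS}.

\medskip
\noindent\textbf{2) One Carleman inequality is applied once.}
We use the weight $e^g$, where
\begin{equation}\label{g}
g(t,x)=\frac{4\lambda^3t^2x_1-|x|^2}{4(2-t)}-\frac{\lambda^6t^5}{20},\qquad 0<t\le1.
\end{equation}
The set $\{g>0\}$ lies in $\{x_1>(\lambda t)^3/20\}$. For large $\lambda$ it therefore fits inside the union of the epoch and the half-space, and it still reaches the concentration at times $t\sim1/\lambda$. So the propagation in space and the propagation in time take place together.

The commutator computation is the standard one of \cite{ESS} and \cite[Lemma 4.1]{Tao}. Weights made of a Gaussian and a growing term with a time-dependent coefficient appear in \cite{ESS2,WW}; what matters here is the particular choice \eqref{g}. We apply the inequality to $W=(\omega,H)$. Shortening the epoch by a power of $A$ makes the different scalings of $\omega$ and $H$ harmless, so the corrector of \cite{LZ} is not needed.

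\medskip
\noindent\textbf{3) Scales are separated by amplitude.}
The mass that we find lies where $|u|\le1$. This is enough to sum over scales, so its position never has to be tracked. The precise statement is the following.

\begin{prop}\label{prop.main}
Let $u$ be a classical solution of \eqref{mhd} on $[-1,0]\times\R^3$ satisfying \eqref{L3} with $A\ge C_0$. If $\|u(0)\|_\infty>1$, then
\[
\int_{\{x:\,|u(0,x)|\le1\}}|u(0,x)|^4\dd x\ge\exp(-A^{11000}).
\]
\end{prop}

\subsection{Notation}

\begin{enumerate}
\item $C$ denotes positive absolute constants, which may change from line to line and do not depend on $C_0$. Subscripts show any further dependence. Inequalities such as $CA^6\le A^7$ are used freely when $A\ge C_0$.
\item $\|\cdot\|_p$ is the norm of $L^p(\R^3)$, $B(x,r)$ is a closed ball, $e_1=(1,0,0)$, and $\LL=\partial_t-\Delta$.
\item $Q(u)$ is the quadratic tensor with entries $(v_kv_i-H_kH_i,\ v_kH_i-H_kv_i)$. With the divergence taken in $k$, the evolution equations in \eqref{mhd} read
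\[
\LL u+\dv Q(u)+(\nabla\Pi,0)=0.
\]
\item $G_\tau$ is the heat kernel, $\mathbb P$ is the Leray projection acting on each of the two fields, and $K_\tau$ is the kernel of $-e^{\tau\Delta}\mathbb P\dv$.
\end{enumerate}

\subsection{Outline of the paper}

Section \ref{sec.pre} contains the kernel bounds, the Carleman inequality and two routine derivative estimates. Section \ref{sec.thm} deduces both theorems from Proposition \ref{prop.main}, which is proved in Section \ref{sec.main}. One of the derivative estimates is proved in Appendix \ref{app}. Apart from textbook inequalities and linear heat theory, the only quoted result is the kernel bound \eqref{ker}.

\section{Preliminaries}\label{sec.pre}

\subsection{Kernel estimates and the Carleman inequality}

The heat and Oseen kernels satisfy, for $j\ge0$,
\begin{equation}\label{ker}
|\nabla^jG_\tau(z)|\le C_j(|z|+\sqrt\tau)^{-3-j},\qquad
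|\nabla^jK_\tau(z)|\le C_j(|z|+\sqrt\tau)^{-4-j};
\end{equation}
see \cite[Chapter 11]{LR}. Together with $G_\tau(z)\le C\sqrt\tau\,|z|^{-4}$, this gives
\begin{equation}\label{tails}
\|K_\tau\|_1\le C\tau^{-\frac12},\qquad
\|K_\tau\|_{L^3(|z|>r)}\le Cr^{-3},\qquad
\|G_\tau\|_{L^{3/2}(|z|>r)}\le C\sqrt\tau\,r^{-2}.
\end{equation}
A classical solution obeys Duhamel's formula
\begin{equation}\label{duh}
u(t)=G_{t-s}*u(s)+\int_s^tK_{t-\tau}*Q(u(\tau))\dd\tau,\qquad s<t.
\end{equation}
Indeed, the two sides differ by divergence-free fields in $L^\infty_tL^3_x$ whose curls solve the heat equation with zero data. The difference is thus harmonic in $x$, and so it vanishes. Also, since $u\in L^\infty_tL^3_x$ is Lipschitz in $(t,x)$, we have $u(t,x)\to0$ as $|x|\to\infty$, uniformly in $t$. By Fatou's lemma the bound \eqref{L3} holds at every time.

\begin{lem}[Carleman inequality]\label{lem.carl}
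Let $\lambda\ge1$, $\lambda^{-3}<T\le1$, and let $g$ be given by \eqref{g}. If $U$ is a smooth vector-valued function on $[\lambda^{-3},T]\times\R^3$, bounded with all its derivatives, then
\begin{equation}\label{carl}
\begin{split}
\frac34\int_{\lambda^{-3}}^T\!\int\frac{|U|^2+|\nabla U|^2}{t^2}\,e^g\dd x\dd t
&\le\int_{\lambda^{-3}}^T\!\int\frac{|\LL U|^2}{t}\,e^g\dd x\dd t\\
&\quad+C\lambda^6\sum_{t\in\{\lambda^{-3},T\}}\int(1+|x|)\big(|U|^2+|\nabla U|^2\big)e^g\dd x.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Put $\sigma=2-t\in[1,2)$, $\theta=\sigma/t$ and $F=g_t+\Delta g+|\nabla g|^2$. We have
\[
\nabla g=\frac{\lambda^3t^2e_1-x/2}{\sigma},\qquad \nabla^2g=-\frac{I}{2\sigma},\qquad
g_t=\frac{2\lambda^3tx_1}{\sigma}+\frac{\lambda^3t^2x_1-|x|^2/4}{\sigma^2}-\frac{\lambda^6t^4}{4},
\]
and therefore
\begin{equation}\label{thetaF}
\theta F=2\lambda^3x_1+\lambda^6t^3\Big(\frac1\sigma-\frac\sigma4\Big)-\frac3{2t}.
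\end{equation}
The factor in parentheses is nonnegative and increases with $t$. Hence $(\theta F)_t\ge\frac3{2t^2}$.

Let $\langle f,h\rangle=\int f\cdot h\,e^g\dd x$, with norm $\|\cdot\|_g$, and write $\LL=X-S$, where
\[
X=\partial_t+\nabla g\cdot\nabla+\tfrac12F,\qquad S=\Delta+\nabla g\cdot\nabla+\tfrac12F.
\]
The Gaussian decay of $e^g$ justifies integration by parts. It shows that $S$ is symmetric and that $\frac{\mathrm d}{\mathrm dt}\langle f,h\rangle=\langle Xf,h\rangle+\langle f,Xh\rangle$. So the quantity
\[
E(t)=\langle SU,U\rangle=\int\big(\tfrac12F|U|^2-|\nabla U|^2\big)e^g\dd x
\]
satisfies
\[
E'=\langle[X,S]U,U\rangle+2\langle XU,SU\rangle\ge\langle[X,S]U,U\rangle-\tfrac12\|\LL U\|_g^2.
\]
Since $F$ is affine in $x$ and $\nabla F=\nabla g_t-\sigma^{-1}\nabla g$,
\begin{align*}
[X,S]=\big[\partial_t-\Delta,\ \nabla g\cdot\nabla+\tfrac12F\big]
&=\nabla g_t\cdot\nabla+\tfrac12F_t+\sigma^{-1}\Delta-\nabla F\cdot\nabla\\
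&=\sigma^{-1}(\Delta+\nabla g\cdot\nabla)+\tfrac12F_t.
\end{align*}
It follows that
\[
(\theta E)'\ge\int\Big[\Big(-\theta'-\frac\theta\sigma\Big)|\nabla U|^2+\frac12(\theta F)_t|U|^2-\frac\theta2|\LL U|^2\Big]e^g\dd x.
\]
Here $-\theta'-\theta/\sigma=\sigma/t^2\ge1/t^2$, $\frac12(\theta F)_t\ge\frac3{4t^2}$ and $\theta/2\le1/t$. We integrate in time. For the boundary terms, \eqref{thetaF} gives $\theta+|\theta F|\le C\lambda^6(1+|x|)$ when $\lambda^{-3}\le t\le1$.
\end{proof}

\subsection{Estimates for higher derivatives}

The first estimate is the usual interior smoothing for bounded solutions. Its proof is in Appendix \ref{app}.

\begin{lem}\label{lem.high}
Let $m>0$, and let $u$ be a classical solution on $[t-m^{-2},t]\times\R^3$ satisfying \eqref{L3} with $A\ge1$. If $|u|\le m$ on $[t-m^{-2},t]\times B(x,A/m)$, then $|\nabla^ju(t,x)|\le C_jm^{j+1}$ for all $j\ge0$.
\end{lem}

\begin{lem}\label{lem.int}
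Let $D\ge1$ and $0<\varepsilon\le1$. If $f$ is smooth on $B(x,1)$, with $|\nabla^3f|\le D$ there and $\|f\|_{L^4(B(x,1))}\le\varepsilon$, then
\[
|f(x)|+|\nabla f(x)|+|\nabla^2f(x)|\le CD\varepsilon^{\frac14}.
\]
\end{lem}

\begin{proof}
On $B(x,r)$, $r\le1$, the function $f$ differs from its quadratic Taylor polynomial by at most $CDr^3$. All norms on polynomials of degree at most two are equivalent, so $r^j|\nabla^jf(x)|\le C(r^{-3/4}\varepsilon+Dr^3)$ for $j\le2$. Take $r=\varepsilon^{1/4}$.
\end{proof}

\section{Proofs of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{sec.thm}

In this section we take Proposition \ref{prop.main} for granted.

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $t\in(0,T]$, and put $m=\|u(t)\|_\infty$ and $\delta=\exp(-A^{11000})$. Suppose that $m\sqrt t>1$. For $1/m<r\le\sqrt t$, Proposition \ref{prop.main} applies to the solution $(s,y)\mapsto ru(t+r^2s,ry)$ and gives
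\[
\frac\delta r\le\int_{\{r|u(t,x)|\le1\}}|u(t,x)|^4\dd x.
\]
Integrating in $r$ and using Fubini's theorem, we obtain
\[
\delta\log(m\sqrt t)\le\int_0^\infty\!\!\int_{\{r|u(t,x)|\le1\}}|u(t,x)|^4\dd x\dd r=\int_{\R^3}|u(t,x)|^3\dd x\le A^3.
\]
Thus in all cases $\sqrt t\,\|u(t)\|_\infty\le\Lambda:=\exp(A^3/\delta)$.

On $[t/2,t]\times\R^3$ we now have $|u|\le m':=\Lambda\sqrt{2/t}$, and $(m')^{-2}\le t/2$. Lemma \ref{lem.high} gives \eqref{main}, because $\sqrt2\,\Lambda\le\exp\exp(A^{C_0})$. After a translation in time, the cases $j\le2$ of \eqref{main} imply \eqref{LZbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that the upper limit is finite. Then for $t$ close to $T_*$, the bound \eqref{L3} holds on $[0,t]$ with some $A\ge C_0$ such that $A^{C_0}\le\frac12\log\log\frac1{T_*-t}$. Theorem \ref{thm1} yields
\[
\|u(t)\|_\infty\le Ct^{-\frac12}\exp\Big(\sqrt{\log\tfrac1{T_*-t}}\,\Big),
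\]
so $\sqrt{T_*-t}\,\|u(t)\|_\infty\to0$ as $t\to T_*$. By \eqref{duh} and \eqref{tails}, for $t<t'<T_*$,
\[
\|u(t')\|_\infty\le\|u(t)\|_\infty+C\sqrt{T_*-t}\,\sup_{t\le s\le t'}\|u(s)\|_\infty^2.
\]
For $t$ close to $T_*$, continuity in $t'$ now gives $\|u(t')\|_\infty\le2\|u(t)\|_\infty$ on $[t,T_*)$. This contradicts the blow-up.
\end{proof}

\section{A lower bound at the final time}\label{sec.main}

We first bound $u$ in $L^4_{t,x}$. We then prove the comparison lemma and a backward uniqueness estimate, and combine them in Section \ref{sec.pf}.

\subsection{The space-time $L^4$ estimate}

As in \cite{Calderon,Tao}, we subtract the linear evolution and use the energy identity.

\begin{lem}\label{lem.L4}
If $u$ is a classical solution on $[-1,0]\times\R^3$ satisfying \eqref{L3} with $A\ge1$, then
\[
\int_{-1}^0\|u(t)\|_4^4\dd t\le CA^6.
\]
\end{lem}

\begin{proof}
Let $h=G_{t+1}*u(-1)$ and $w=u-h$. Then $\|h\|_3\le A$ and $\|h\|_6\le CA(t+1)^{-1/4}$. By \eqref{duh}, $w$ solves $\LL w=-\mathbb P\dv Q(u)$ with $w(-1)=0$. Since $Q(u)\in L^\infty_tL^2_x$, we have $w\in C_tL^2_x\cap L^2_tH^1_x$, and the linear energy identity holds. Writing $w=(p,q)$, with $p$ and $q$ divergence free, we find
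\[
\int Q(w):\nabla w\dd x=\int\Big[q\cdot\nabla(p\cdot q)-p\cdot\nabla\frac{|w|^2}2\Big]\dd x=0.
\]
As $|Q(u)-Q(w)|\le C|h|(|u|+|h|)$, it follows that
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|w\|_2^2+\|\nabla w\|_2^2=\int\big(Q(u)-Q(w)\big):\nabla w\dd x\le CA\|h\|_6\|\nabla w\|_2.
\]
Hence $\int_{-1}^0\|\nabla w\|_2^2\dd t\le CA^4$. The H\"older and Sobolev inequalities give
\[
\|u\|_4^4\le\|u\|_3^2\|u\|_6^2\le CA^2\big(\|h\|_6^2+\|\nabla w\|_2^2\big),
\]
and the lemma follows.
\end{proof}

\subsection{A comparison lemma}

\begin{lem}\label{lem.comp}
There is an absolute constant $\kappa>0$ with the following property. Let $u$ be a classical solution on $[t_0,t_1]\times\R^3$ satisfying \eqref{L3} with $A\ge1$, and set
\[
\mu(t)=\kappa\int_{t_0}^t\|u(s)\|_4^4\dd s.
\]
Let $\psi:[t_0,t_1]\times\R^3\to\R$ be bounded above, and suppose that
\begin{equation}\label{psi}
|\psi(t,x)-\psi(s,y)|\le|t-s|^{\frac12}+\frac{|x-y|}A,\qquad \psi(t_0,x)\,|u(t_0,x)|\le\frac18
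\end{equation}
for all $s,t,x,y$. Then $(\psi(t,x)-\mu(t))\,|u(t,x)|\le1$ on $[t_0,t_1]\times\R^3$.
\end{lem}

\begin{proof}
Suppose not. Since $u$ decays uniformly at spatial infinity, there is a first time $t>t_0$ at which $(\psi-\mu)|u|$ takes the value $1$, say at the point $x$. Put $m=|u(t,x)|$, so that $\psi(t,x)-\mu(t)=1/m$. For an absolute constant $c_*\in(0,\frac1{16}]$ to be chosen, let
\[
s_0=\max\{t_0,\ t-c_*m^{-2}\},\qquad B=B\Big(x,\frac A{4m}\Big).
\]
For $(s,y)\in[s_0,t]\times B$, \eqref{psi} and the choice of $t$ give
\begin{equation}\label{low}
\psi(s,y)-\mu(s)\ge\frac1{2m}+\mu(t)-\mu(s),\qquad
|u(s,y)|\le\Big(\frac1{2m}+\mu(t)-\mu(s)\Big)^{-1}\le2m.
\end{equation}

Let $s_0\le s<t$. In \eqref{duh} we split space into $B$ and its complement, and use \eqref{low} on $B$ and \eqref{L3} outside. By \eqref{tails} and H\"older's inequality,
\begin{align*}
\Big|\int_s^t\big(K_{t-\tau}*Q(u(\tau))\big)(x)\dd\tau\Big|
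&\le C\sqrt{t-s}\,m^2+C(t-s)A^2\Big(\frac mA\Big)^3\le C\sqrt{c_*}\,m,\\
\big|G_{t-s}*(\mathbf 1_{\R^3\setminus B}\,u(s))(x)\big|
&\le C\sqrt{t-s}\,A\Big(\frac mA\Big)^2\le C\sqrt{c_*}\,m.
\end{align*}
Fix $c_*$ so that both bounds are at most $m/4$. Then $|G_{t-s}*(\mathbf 1_Bu(s))(x)|\ge m/2$. Since $\|G_\tau\|_1=1$ and $\|G_\tau\|_{4/3}=C\tau^{-3/8}$, we conclude that
\begin{equation}\label{persist}
\sup_B|u(s)|\ge\frac m2,\qquad \|u(s)\|_4^4\ge C^{-1}m^4(t-s)^{\frac32}\qquad(s_0\le s<t).
\end{equation}

If $s_0=t_0$, then $\psi(t_0,\cdot)\ge\frac1{2m}$ on $B$ by \eqref{low}, so $|u(s_0)|\le m/4$ on $B$ by \eqref{psi}. Otherwise $t-s_0=c_*m^{-2}$, and the second bound in \eqref{persist} gives
\[
\mu(t)-\mu(s_0)\ge\frac{\kappa c_*^{5/2}}{Cm}\ge\frac2m
\]
once $\kappa$ is large enough. Then $|u(s_0)|\le2m/5$ on $B$ by \eqref{low}. Both cases contradict the first bound in \eqref{persist}.
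\end{proof}

\subsection{Backward uniqueness on an epoch joined to a half-space}

\begin{lem}\label{lem.bu}
Let $N$ exceed a large absolute constant, let $\frac12\le T\le1$, and set
\[
\Omega=\{(t,x)\in[0,T]\times\R^3:\ t\le N^{-1}\ \text{or}\ x_1\ge N\}.
\]
Let $W$ be smooth on $[0,T]\times\R^3$ and bounded with all its derivatives. Suppose that
\begin{equation}\label{hyp}
|W|+|\nabla W|+|\partial_tW|\le N,\qquad 4t\,|\LL W|^2\le|W|^2+|\nabla W|^2\qquad\text{on }\Omega,
\end{equation}
and that $|W(0,2e_1)|\ge N^{-1}$. Then there is a point $x$ with $x_1\ge N$ and
\[
|W(T,x)|+|\nabla W(T,x)|>\exp(-2N^{18}).
\]
\end{lem}

\begin{proof}
Suppose not. Put $\lambda=N^3$ and $\gamma(t)=(\lambda t)^3/20$. Fix a smooth function $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. We apply Lemma \ref{lem.carl} to
\[
U(t,x)=\chi(x_1-\gamma(t))\,W(t,x).
\]
For $t\ge N^{-1}$ we have $\gamma(t)-1\ge N^6/20-1\ge N$. Hence $U$ is supported in $\Omega$, and $|U|+|\nabla U|\le Ce^{-2\lambda^6}$ at $t=T$.

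We estimate the right side of \eqref{carl}. Where $x_1\ge\gamma(t)$, we have $U=W$, so by \eqref{hyp}
\[
\frac{|\LL U|^2}t\le\frac{|U|^2+|\nabla U|^2}{4t^2}.
\]
This part is absorbed by the left side. Where $x_1<\gamma(t)$, we have $\lambda^3t^2x_1/(2-t)\le\lambda^6t^5/20$, and so $g\le-|x|^2/8$. There $|\LL U|\le CN\lambda^3$, by \eqref{hyp} and the bounds $|\gamma'|\le\lambda^3$ and $t\ge\lambda^{-3}$. This part contributes at most $CN^2\lambda^9\le C\lambda^{10}$. Finally,
\[
g(\lambda^{-3},x)\le|x|-\frac{|x|^2}8,\qquad g(T,x)\le\lambda^3|x|-\frac{|x|^2}8\le4\lambda^6-\frac{|x|^2}{16},
\]
so the two boundary terms are at most $C\lambda^6N^2$ and $C\lambda^6$. Altogether,
\begin{equation}\label{upper}
\int_{\lambda^{-3}}^T\!\int|U|^2e^g\dd x\dd t\le C\lambda^{10}.
\end{equation}

Now consider the cylinder $[\frac1{2\lambda},\frac1\lambda]\times B(2e_1,\frac1\lambda)$, of measure $C^{-1}\lambda^{-4}$. On it $x_1\ge1>\gamma(t)$, so $U=W$. The first bound in \eqref{hyp} and the formula \eqref{g} give there
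\[
|W|\ge\frac1N-\frac{2N}\lambda\ge\frac1{2N},\qquad g\ge\frac\lambda8-\frac94-\frac\lambda{20}\ge\frac\lambda{20}.
\]
The left side of \eqref{upper} is therefore at least $C^{-1}\lambda^{-5}e^{\lambda/20}$. This is impossible for large $N$.
\end{proof}

\subsection{Proof of Proposition \ref{prop.main}}\label{sec.pf}

\begin{proof}
We use the parameters
\[
M=A^7,\qquad \eta=M^{-20},\qquad N=\eta^{-4}=M^{80},
\]
and the field $W=(\omega,H)$. The proof has five steps.

\medskip
\noindent\textbf{Step 1.} \emph{An epoch of regularity.}
The interval $[-1,-\frac12]$ contains at least $M^2/13$ nonoverlapping intervals of length $6M^{-2}$. By Lemma \ref{lem.L4}, one of them, $[t_0,t_0+6M^{-2}]$, satisfies
\[
\kappa\int_{t_0}^{t_0+6M^{-2}}\|u\|_4^4\dd t\le CA^6M^{-2}\le M^{-1}.
\]
Apply Lemma \ref{lem.comp} on this interval with $\psi=\sqrt{t-t_0}$. For $t\ge t_0+4M^{-2}$ we have $\psi-\mu\ge M^{-1}$, and hence $|u|\le M$. We move the origin of time to $t_0+5M^{-2}$. The final time becomes some $T\in[\frac12,1]$, with $\|u(T)\|_\infty>1$, and
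\begin{equation}\label{epoch}
|u|\le M\quad\text{on }[-M^{-2},M^{-2}]\times\R^3.
\end{equation}

\medskip
\noindent\textbf{Step 2.} \emph{A half-space of regularity.}
We claim that for every $a\in\R$,
\begin{equation}\label{speed}
|u(0,\cdot)|\le\eta\ \text{ on }\{x_1\ge a\}\quad\Longrightarrow\quad|u|\le16\eta\ \text{ on }[0,T]\times\{x_1\ge a+A/\eta\}.
\end{equation}
Indeed, apply Lemma \ref{lem.comp} on $[0,T]$ with $\psi=\min\{\frac{x_1-a}A,\frac1{8\eta}\}$. By Lemma \ref{lem.L4}, $\mu\le CA^6\le\frac1{16\eta}$. Thus $\psi-\mu\ge\frac1{16\eta}$ for $x_1\ge a+A/\eta$, which proves \eqref{speed}.

Since $\|u(T)\|_\infty>16\eta$, the hypothesis of \eqref{speed} fails for some $a$. So the compact set $\{x:|u(0,x)|\ge\eta\}$ is not empty. Choose $x^*$ in this set with the largest first coordinate. Then $|u(0,x^*)|\ge\eta$, and the hypothesis of \eqref{speed} holds with $a=x_1^*$.

\medskip
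\noindent\textbf{Step 3.} \emph{A lower bound for $W$ near $x^*$.}
Let $\rho=\eta^{-2}$. Fix a smooth cutoff $\zeta$ supported in $B(0,1)$ and equal to $1$ near $0$, and put $\Gamma(y)=\zeta(y/\rho)/(4\pi|y|)$. Then $-\Delta\Gamma$ is the Dirac mass minus a smooth function $f$, and by scaling $\|f\|_{3/2}\le C/\rho$ and $\|\nabla\Gamma\|_1\le C\rho$. From $-\Delta v=\nabla\times\omega$ we get $v=f*v+\Gamma*(\nabla\times\omega)$. Therefore
\[
\eta\le|v(0,x^*)|+|H(0,x^*)|\le CA\eta^2+C\eta^{-2}\max_{B(x^*,\rho)}|W(0,\cdot)|.
\]
So $|W(0,\cdot)|\ge C^{-1}\eta^3\ge N^{-1}$ at some point of $B(x^*,\rho)$. We translate space so that this point is $2e_1$. Then $x_1^*+A/\eta\le2+\rho+A/\eta\le N-2$, and Step 2 gives
\begin{equation}\label{half}
|W(0,2e_1)|\ge N^{-1},\qquad |u|\le16\eta\ \text{ on }[0,T]\times\{x_1\ge N-2\}.
\end{equation}

\medskip
\noindent\textbf{Step 4.} \emph{The differential inequality.}
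By \eqref{epoch}, \eqref{half} and Lemma \ref{lem.high} with $m=M$,
\begin{equation}\label{der}
|\nabla^ju(t,x)|\le CM^{j+1}\quad(j\le3)\qquad\text{if }0\le t\le M^{-2},\text{ or if }0\le t\le T\text{ and }x_1\ge N-1.
\end{equation}
Let $\Omega$ be as in Lemma \ref{lem.bu}, and put $b=|u|+|\nabla u|+|\nabla^2u|$. Then $b\le CM^3$ on $\Omega$. Where $x_1\ge N$, Lemma \ref{lem.int} with \eqref{half} and \eqref{der} improves this to $b\le CM^4\eta^{1/4}=CM^{-1}$. Hence
\begin{equation}\label{tb}
tb^2\le C\max\{M^6N^{-1},M^{-2}\}\le CM^{-2}\quad\text{on }\Omega.
\end{equation}
The components of $W$ satisfy
\begin{align*}
\LL\omega&=(\omega\cdot\nabla)v-(v\cdot\nabla)\omega+(H\cdot\nabla)J-(J\cdot\nabla)H,\\
\LL H&=(H\cdot\nabla)v-(v\cdot\nabla)H.
\end{align*}
We regard $v$, $\nabla v$, $J$ and $\nabla J$ as coefficients and obtain $|\LL W|\le Cb\,(|W|+|\nabla W|)$. With \eqref{tb}, this is the second inequality in \eqref{hyp}. The first holds too, since $\partial_tW=\Delta W+\LL W$ and \eqref{der} give $|W|+|\nabla W|+|\partial_tW|\le CM^6\le N$ on $\Omega$.

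\medskip
\noindent\textbf{Step 5.} \emph{Conclusion.}
Lemma \ref{lem.bu} provides a point $x$ with $x_1\ge N$ at which $Cb(T,x)\ge\exp(-2N^{18})$. By \eqref{half}, $|u(T,\cdot)|\le16\eta\le1$ on $B(x,1)$, and $\varepsilon=\|u(T)\|_{L^4(B(x,1))}\le1$. Lemma \ref{lem.int} and \eqref{der} give $\exp(-2N^{18})\le CM^4\varepsilon^{1/4}$. Consequently
\[
\int_{\{|u(T,y)|\le1\}}|u(T,y)|^4\dd y\ge\varepsilon^4\ge(CM^4)^{-16}\exp(-32N^{18})\ge\exp(-N^{19}).
\]
Since $N^{19}=A^{10640}$, the proof is complete.
\end{proof}

\begin{remark}
One exponential in Theorem \ref{thm1} comes from the Carleman weight, and the other from the integration over scales. The third exponential in \cite{Tao,LZ} is the cost of finding a regular annulus. It is absent here, as in \cite{LM}, because the regular region lies at polynomial distance from a concentration.
\end{remark}

\appendix
\section{Proof of Lemma \ref{lem.high}}\label{app}

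By scaling and translation we may take $m=1$ and $(t,x)=(0,0)$. Put $\rho_k=\frac12+2^{-k-1}$ and $B_k=B(0,\rho_kA)$. We write $C^{k/2}$ for the space of functions with bounded derivatives up to order $k/2$ when $k$ is even, and for the H\"older space of that order when $k$ is odd. It suffices to prove that, for every $k\ge0$,
\begin{equation}\label{ind}
\|u(t)\|_{C^{k/2}(B_k)}\le C_k\qquad\text{for }-\rho_k\le t\le0.
\end{equation}
The case $k=0$ is the hypothesis.

Assume \eqref{ind} for some $k$. Choose a cutoff $0\le\chi\le1$ supported in $B_k$ and equal to $1$ on the $2^{-k-3}A$-neighborhood of $B_{k+1}$. Since $A\ge1$, its derivatives can be bounded independently of $A$. For $-\rho_{k+1}\le t\le0$, use \eqref{duh} with $s=-\rho_k$, and split both $u(s)$ and $Q(u)$ by $1=\chi+(1-\chi)$.

On $B_{k+1}$, the two terms containing $1-\chi$ involve the kernels only for $|z|\ge2^{-k-3}A$. By \eqref{ker}, \eqref{L3} and H\"older's inequality, their derivatives of any order $j$ are at most
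\[
C_{k,j}\big(A\cdot A^{-1-j}+A^2\cdot A^{-3-j}\big)\le C_{k,j}.
\]
The same bound holds for $G_{t-s}*(\chi u(s))$, because $|\chi u(s)|\le1$ and $t-s\ge2^{-k-2}$.

In the remaining term, $\chi Q(u)$ is bounded in $C^{k/2}(\R^3)$ by \eqref{ind}. For $0<\tau\le1$ we have
\begin{equation}\label{gain}
\|K_\tau*f\|_{C^{(k+1)/2}}\le C_k\tau^{-\frac34}\|f\|_{C^{k/2}}.
\end{equation}
For even $k$, this follows by interpolating between $\|K_\tau\|_1\le C\tau^{-1/2}$ and $\|\nabla K_\tau\|_1\le C\tau^{-1}$. For odd $k$, it follows from $\int\nabla K_\tau\dd z=0$ and $\int|\nabla K_\tau(z)|\,|z|^{1/2}\dd z\le C\tau^{-3/4}$. Since $\tau^{-3/4}$ is integrable on $(0,1)$, \eqref{gain} bounds the remaining term in $C^{(k+1)/2}$. This proves \eqref{ind} for $k+1$. \qed

\end{document}
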